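\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\chara}{\mathrm{char}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oA}{\overline{A}}
\newcommand{\cA}{\mathcal{A}}

\title{Fixed vectors and Galois subfields in semi-ramified $p$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McKinnie proved that a semi-ramified $p$-algebra over a Henselian field, with separable residue field and not strongly degenerate, has only inertial Galois subfields. We give a short proof, based on the fact that a finite $p$-group acting linearly in characteristic $p$ fixes a nonzero vector. It uses neither the theory of graded fields nor inertia groups, and it works for any valuation of residue characteristic $p$. We also include a direct proof that the non-degenerate algebras are indecomposable.
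\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Amitsur and Saltman introduced non-degenerate matrices in \cite{AS} in order to build noncyclic $p$-algebras. Saltman then showed in \cite{Saltman} (3.2) that in a generic abelian crossed product $p$-algebra with noncyclic group $G$ and non-degenerate matrix, only quotients of $G$ occur as groups of Galois subfields. This led to his non-crossed product $p$-algebras. McKinnie's main theorem, \cite{Mc2} Theorem 1.2.1, explains Saltman's result through valuations. It concerns a semi-ramified $p$-algebra $D$ over a Henselian field $F$, with $\oD/\oF$ separable, and it states that unless $D$ is strongly degenerate, each subfield $L$ Galois over $F$ is inertial. In section \ref{sec:galois} we give a simpler proof of this theorem.

The difficulty is to get from ramification in $L$ to an element whose value lies outside $\Gamma_F$ and whose leading term has a central $p$-power. The first proof, in McKinnie's thesis, assumed $F$ maximally complete and relied on generic Galois $p$-extensions (see \cite{Mc2} section 1.2). The published proof rests on a proposition of Wadsworth, \cite{Mc2} Proposition 1.1.4. There one passes to the quotient fields of the graded fields associated to $L$ and $F$, proves that they form a normal extension, and determines its automorphism group by means of the inertia field. One then takes the fixed field and descends it to a purely inseparable graded subfield. Mounirh and Wadsworth \cite{MW} later treated normal subfields of non-degenerate algebras in residue characteristic $p$, again after developing the theory of normal graded field extensions.

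Our observation is that the required element can be found by looking at one value $\gamma$ at a time. The $p$-group $\gal(L/F)$ acts on the leading terms of value $\gamma$, which together with zero form a vector space in characteristic $p$. So it fixes the leading term of some $x$. Then $x^{[L:F]}$ has the same leading term as the norm of $x$, and the norm is central. This is Lemma \ref{fixed}, and it replaces all of \cite{Mc2} section 1.1. The fixed vector principle itself is classical (\cite{Serre} section 8.3). The plan of looking for such an $x$ is that of McKinnie and Wadsworth. The passage from $x$ to strong degeneracy, Lemma \ref{hilbert}, is McKinnie's computation with Hilbert's Theorem 90 from \cite{Mc1} Theorem 2.2(i), adapted to arbitrary powers of $p$. We give it in full, so that no result of \cite{Mc1}, \cite{Mc2} or \cite{MW} is assumed.

In section \ref{sec:further} we deduce Saltman's theorem, in the form given to it by McKinnie. We also prove the indecomposability theorem, \cite{Mc2} Theorem 2.3.1, without extending scalars. Over Henselian fields of any characteristic that theorem is due to Mounirh, \cite{Mounirh} Theorem 3.5.

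\subsection{Notation and definitions}\label{sec:notation}

Division algebras are finite dimensional over their centers, and value groups are abelian. For a valued division algebra $(A,v)$ we write $V_A$, $M_A$, $U_A$, $\Gamma_A$ and $\oA$ for the valuation ring, its maximal ideal, its unit group, the value group and the residue division algebra. For $x,y\in A^*$ we write $x\equiv y$ if $v(x-y)>v(x)$. This is congruence modulo the normal subgroup $1+M_A$ of $A^*$, so congruences can be multiplied. A finite extension $L/F$ of valued fields is {\bf inertial} if $\oL/\oF$ is separable of degree $[L:F]$.

We use two standard facts about a valued division algebra $A$ with center $F$. The first is the fundamental inequality, $[B:C]\geq[\overline{B}:\overline{C}]\,|\Gamma_B:\Gamma_C|$ for $F$-subalgebras $C\subseteq B\subseteq A$. The second is \cite{JW} Proposition 1.7: the extension $Z(\oA)/\oF$ is normal, and conjugation induces a surjective homomorphism
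\begin{equation}\label{JW}
\Gamma_A/\Gamma_F\longrightarrow \aut(Z(\oA)/\oF).
\end{equation}

Throughout the paper $p$ is a prime and $(D,v)$ is a valued division algebra with center $F$ and degree $p^n$. We assume that $D$ is {\bf semi-ramified with separable residue field}. This means that $K=\oD$ is a field, separable over $\oF$, and that $[K:\oF]=|\Gamma_D:\Gamma_F|=p^n$. For an $F$-subalgebra $A\subseteq D$, the fundamental inequalities for $D/A$ and $A/F$ multiply to an equality. Hence each is an equality, and
\begin{equation}\label{defectless}
[A:F]=[\oA:\oF]\,|\Gamma_A:\Gamma_F|.
\end{equation}
By \eqref{JW} and a comparison of orders, $K/\oF$ is Galois with abelian group $G\cong\Gamma_D/\Gamma_F$. More precisely, the formula $\theta(x)(\overline{a})=\overline{xax^{-1}}$ defines a surjection $\theta:D^*\to G$ with kernel $F^*U_D$.

For $x,y\in D^*$ let $c(x,y)\in K^*$ be the residue of $xyx^{-1}y^{-1}$. It does not change when $x$ or $y$ is multiplied by an element of $F^*(1+M_D)$. Expanding the commutators gives
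\begin{equation}\label{commutator}
c(x,yz)=c(x,y)\cdot\theta(y)\bigl(c(x,z)\bigr),\qquad
c(x,a)=\frac{\theta(x)(\overline{a})}{\overline{a}}\quad (a\in U_D).
\end{equation}
Write $G=\langle\sigma_1\rangle\times\cdots\times\langle\sigma_r\rangle$ and fix $\pi_i\in D^*$ with $\theta(\pi_i)=\sigma_i$. For $m,m'\in\N^r$ put $\sigma^m=\sigma_1^{m_1}\cdots\sigma_r^{m_r}$ and $\pi^m=\pi_1^{m_1}\cdots\pi_r^{m_r}$, and put $u_{i,m}=c(\pi_i,\pi^m)$ and $u_{m,m'}=c(\pi^m,\pi^{m'})$. The following conditions are those of \cite{Mc2} section 0.1. Our arguments apply to any choice of the $\sigma_i$ and $\pi_i$.

\begin{definition}\label{deg}
\begin{enumerate}
\item $D$ is {\bf strongly degenerate} if, for some $\sigma^m$ of order $p$ and some $l,k_1,\ldots,k_r\in K^*$,
\[u_{i,m}=\frac{\sigma^m(k_i)}{k_i}\,\frac{\sigma_i(l)}{l}\qquad(1\leq i\leq r).\]
\item $D$ is {\bf degenerate} if, for some noncyclic subgroup $\langle\sigma^m,\sigma^{m'}\rangle$ and some $a,b\in K^*$,
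\[u_{m,m'}=\frac{\sigma^m(a)}{a}\,\frac{\sigma^{m'}(b)}{b}.\]
\end{enumerate}
\end{definition}

\section{Galois subfields in residue characteristic $p$}\label{sec:galois}

In this section we assume $\chara(\oF)=p$, which is automatic when $\chara(F)=p$. Two lemmas lead to the main result, Theorem \ref{inertial}.

\subsection{Elements with a central power}

Let $L\subseteq D$ be a subfield which is Galois over $F$, with group $H$. Its degree $q=|H|$ divides $p^n$. The group $H$ preserves $v|_L$, because by the Skolem--Noether theorem its elements are induced by inner automorphisms of $D$.

\begin{lemma}\label{fixed}
Every $\gamma\in\Gamma_L$ is the value of an element $x\in L^*$ such that $x^q\equiv \Nm_{L/F}(x)$.
\end{lemma}

\begin{proof}
The group $H$ acts linearly on the nonzero $\oF$-vector space
\[W=\{y\in L\mid v(y)\geq\gamma\}\big/\{y\in L\mid v(y)>\gamma\}.\]
The orbit of a nonzero vector spans a finite nonzero $\mathbb{F}_p$-subspace of $W$. Since $H$ is a $p$-group, the number of fixed points in this subspace is divisible by $p$. So some nonzero vector is fixed. Let $x\in L$ represent it. Then $v(x)=\gamma$ and $h(x)\equiv x$ for all $h\in H$. Multiplying these $q$ congruences gives $\Nm_{L/F}(x)\equiv x^q$.
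\end{proof}

\begin{lemma}\label{hilbert}
Let $x\in D^*$ be such that $\theta(x)$ has order $p$. If $x^q\in F^*(1+M_D)$ for some power $q$ of $p$, then $D$ is strongly degenerate.
\end{lemma}

\begin{proof}
Write $\tau=\theta(x)=\sigma^m$, and let $\Nm_\tau$ be the norm from $K$ to the fixed field of $\tau$. As $\tau^q=1$, we have $p\mid q$. By \eqref{commutator},
\[1=c(\pi_i,x^q)=\prod_{j=0}^{q-1}\tau^j\bigl(c(\pi_i,x)\bigr)=\Nm_\tau\bigl(c(\pi_i,x)\bigr)^{q/p}.\]
Since $\chara(K)=p$, this forces $\Nm_\tau(c(\pi_i,x))=1$. By Hilbert's Theorem 90, $c(\pi_i,x)=\tau(k_i)/k_i$ for some $k_i\in K^*$. Finally $\theta(\pi^m)=\theta(x)$, so $\pi^m\in F^*ax$ for some $a\in U_D$. With $l=\overline{a}$, \eqref{commutator} gives
\[u_{i,m}=c(\pi_i,ax)=\frac{\sigma_i(l)}{l}\,\frac{\sigma^m(k_i)}{k_i}\qquad(1\leq i\leq r).\qedhere\]
\end{proof}

\subsection{Galois subfields are inertial}

When $F$ is Henselian of characteristic $p$, the next statement is \cite{Mc2} Theorem 1.2.1.

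\begin{theorem}\label{inertial}
Let $(D,v)$ be a division algebra of $p$-power degree over its center $F$, semi-ramified with separable residue field. Suppose that $\chara(\oF)=p$ and that $D$ is not strongly degenerate. Then every subfield $L\subseteq D$ which is Galois over $F$ is inertial over $F$, and $\gal(L/F)$ is a quotient of $G=\gal(\oD/\oF)$.
\end{theorem}

\begin{proof}
If $\Gamma_L\neq\Gamma_F$, choose $\gamma\in\Gamma_L$ of order $p$ modulo $\Gamma_F$. Lemma \ref{fixed} gives $x$ of value $\gamma$ with $x^{[L:F]}\in F^*(1+M_D)$, and then $D$ is strongly degenerate by Lemma \ref{hilbert}. Hence $\Gamma_L=\Gamma_F$. By \eqref{defectless} we get $[L:F]=[\oL:\oF]$. As $\oL$ lies in the abelian extension $K/\oF$, it is Galois over $\oF$ with group a quotient of $G$. In particular $L/F$ is inertial.

It remains to recall why $H=\gal(L/F)$ is isomorphic to $\gal(\oL/\oF)$. Take $a\in V_L$ with $\oL=\oF(\overline{a})$. The reduction of $\prod_{h\in H}(X-h(a))\in V_F[X]$ is monic of degree $[\oL:\oF]$ and vanishes at $\overline{a}$. It is therefore the minimal polynomial of $\overline{a}$, and its roots $\overline{h(a)}$ are distinct. So the natural map $H\to\gal(\oL/\oF)$ is injective, and the two groups have the same order.
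\end{proof}

\begin{remark}
The same proof applies if $L/F$ is only assumed normal, which is the case considered in \cite{MW}. Let $s$ be the inseparable degree of $L/F$, and take $H=\aut(L/F)$ and $q=s|H|=[L:F]$. Lemma \ref{fixed} still holds, because $\Nm_{L/F}(x)=\prod_{h}h(x)^s$. So $L/F$ is inertial as before. In the last paragraph one uses $\prod_h(X-h(a))^s$, whose reduction has distinct roots only if $s=1$.
\end{remark}

\section{Rigidity and indecomposability}\label{sec:further}

\subsection{Generic abelian crossed products}

Let $K/F_0$ be Galois with noncyclic abelian $p$-group $G=\langle\sigma_1\rangle\times\cdots\times\langle\sigma_r\rangle$, and let $n_i$ be the order of $\sigma_i$. Let $\Delta$ be an abelian crossed product for $K/F_0$, with matrix $u=(u_{ij})$ and vector $(b_i)$. The generic abelian crossed product $\cA_\Delta$ of \cite{AS} has center $F=F_0(t_1,\ldots,t_r)$. It is generated over $K(t_1,\ldots,t_r)$ by elements $z_i$ which act as $\sigma_i$ by conjugation and satisfy $z_iz_j=u_{ij}z_jz_i$ and $z_i^{n_i}=b_it_i$. The matrix $u$ is called strongly degenerate if Definition \ref{deg}(1) holds for the commutators $u_{i,m}=z_iz^mz_i^{-1}(z^m)^{-1}\in K^*$. Since Theorem \ref{inertial} does not require a Henselian center, it applies to $\cA_\Delta$ with no passage to power series.

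\begin{corollary}[\cite{Saltman} (3.2), \cite{Mc2} section 2.1]
If $\chara(F_0)=p$ and $u$ is not strongly degenerate, then the group of any subfield of $\cA_\Delta$ Galois over $F$ is a quotient of $G$.
\end{corollary}

\begin{proof}
The monomials $z^m$, $m\in\N^r$, are a $K$-basis of a subring whose ring of central quotients is $\cA_\Delta$, and $z^mz^{m'}\in K^*z^{m+m'}$. Assign to a nonzero element of this subring its lexicographically least exponent. This defines a valuation on $\cA_\Delta$ with residue field $K$ and value group $\Z^r$. Its restriction to $F$ has residue field $F_0$ and value group $\bigoplus_i n_i\Z$. Thus $\cA_\Delta$ is semi-ramified with separable residue field, and Theorem \ref{inertial} applies with $\pi_i=z_i$.
\end{proof}

\subsection{Indecomposable algebras}

We return to the setting of section \ref{sec:notation} and drop the assumption on the characteristic. The first step is the commutator calculation of \cite{Mc1} Theorem 2.2(ii).

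\begin{lemma}\label{commuting}
If $D$ is not degenerate and $x,y\in D^*$ commute, then $\langle\theta(x),\theta(y)\rangle$ is cyclic.
\end{lemma}

\begin{proof}
Write $\theta(x)=\sigma^m$ and $\theta(y)=\sigma^{m'}$. Choose $s,t\in U_D$ with $\pi^m\in F^*sx$ and $\pi^{m'}\in F^*ty$. Since $xy=yx$, the commutator of $sx$ and $ty$ equals $s\,(xtx^{-1})\,(ys^{-1}y^{-1})\,t^{-1}$. Hence $u_{m,m'}$ has the form in Definition \ref{deg}(2), with $a=\overline{t}$ and $b=\overline{s}^{\,-1}$.
\end{proof}

\begin{theorem}[\cite{Mc2} Theorem 2.3.1, \cite{Mounirh} Theorem 3.5]
Let $(D,v)$ be a division algebra of $p$-power degree over its center $F$, semi-ramified with separable residue field. If $D$ is not degenerate, then $D$ is indecomposable.
\end{theorem}

\begin{proof}
Suppose $D=A_1\otimes_FA_2$ with central subalgebras $A_i\neq F$. Put $G_i=\theta(A_i^*)\cong\Gamma_{A_i}/\Gamma_F$.

We claim that if $G_i$ is cyclic, then it acts nontrivially on $\overline{A_i}$. Suppose it acts trivially. The field $\overline{A_i}\subseteq K$ is Galois over $\oF$, so \eqref{JW} applied to $A_i$ gives $\overline{A_i}=\oF$. Then $[A_i:F]=|G_i|$ by \eqref{defectless}. If $x\in A_i^*$ maps to a generator of $G_i$, then $[F(x):F]\geq|G_i|$ by the fundamental inequality. So $A_i=F(x)$ is commutative, which is absurd. This proves the claim, and it shows in particular that $G_1$ and $G_2$ are nontrivial.

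By Lemma \ref{commuting}, $\langle g_1,g_2\rangle$ is cyclic for all $g_1\in G_1$ and $g_2\in G_2$. Thus every subgroup of order $p$ in $G_1$ equals every subgroup of order $p$ in $G_2$. An abelian $p$-group with only one subgroup of order $p$ is cyclic, so $G_1$ and $G_2$ are cyclic. Their generators generate a cyclic $p$-group, so one of them contains the other, say $G_1\subseteq G_2$. But $G_2$ acts trivially on $\overline{A_1}$, because $A_2$ centralizes $A_1$. This contradicts the claim.
\end{proof}

\end{document}
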